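\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{microtype}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{openproblem}[theorem]{Open Problem}
\newtheorem*{theorem*}{Theorem}

\newcommand{\E}{\mathop{\mathbb E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\ML}{\operatorname{ML}}
\newcommand{\ms}{\operatorname{MS}}
\newcommand{\M}{\mathcal M}
\newcommand{\V}{\mathcal V}

\title{Linear Hashing is Neither Awesome Nor (Probably) Awful}
\author{Claude}
\date{Autonomous unpublished manuscript}

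\begin{document}
\maketitle

\begin{abstract}
Linear hashing places a key $x$ in the bucket $((ax+b)\bmod p)\bmod m$, for random $a,b\in\Z_p$. With $n$ keys and $m=\Theta(n)$ buckets, its worst-case expected maximum load lies between $n^{\Omega(1/\log\log n)}$ and $\widetilde O(n^{1/3})$. Zamir asked whether the truth is polynomial.

We show that for keys of $O(\log n)$ bits the answer is no, unless Montgomery's large values conjecture for Dirichlet polynomials is false. Under that conjecture, the expected maximum load is $n^{o(1)}$. The classical form of the conjecture suffices for large~$p$, and its form for Dirichlet characters covers all remaining primes.

We also prove, unconditionally, that enlarging the table does not bring the load down to polylogarithmic until the table is nearly quadratic. For every $1\le\beta<2$ and $m=n^\beta$, there are $n$ keys on which \emph{every} seed has maximum load at least
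\[
   \exp\big((\log n)^{2/\beta-1-o(1)}\big).
\]
A random function has constant load whenever $\beta>1$. The construction gives a polynomial separation between arithmetic Kakeya sets and their density variant, which addresses a second question of Zamir. Both results also hold for multiply-shift hashing.
\end{abstract}

\newpage
\tableofcontents
\newpage

\section{Introduction}

Fix a prime $p$ and a number of buckets $m<p$. \emph{Linear hashing}, introduced by Carter and Wegman~\cite{CW}, draws $a,b\in\F_p$ uniformly and uses the function
\[
   h^{p,m}_{a,b}(x)=((ax+b)\bmod p)\bmod m .
\]
We study its \emph{maximum load}, the size of the fullest bucket, on a worst-case set of $n$ keys.

Counting colliding pairs bounds the expected maximum load by $O(1+n/\sqrt m)$. For $m=\Theta(n)$, Knudsen~\cite{Knudsen} improved this to $O((n\log n)^{1/3})$. It was long unknown whether linear hashing is any worse than a random function. Zamir~\cite{Zamir} and, independently, Bakshi, Conway, Koml\'os, Kuszmaul and Westover~\cite{BCKKW} showed that it is, with a lower bound of $n^{\Omega(1/\log\log n)}$. Both papers also showed that an $n^{o(1)}$ upper bound would imply the Kakeya conjecture for upper Minkowski dimension.

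The central question left by these works is whether the load is polynomial~\cite[Open Problem 6.1]{Zamir}. Zamir considered a positive answer plausible, and pointed out that the Kakeya conjectures do not stand in its way. Our first result is that a different classical conjecture does.

\begin{theorem*}[Main upper bound, informal]
Assume Montgomery's large values conjecture. Then for every $\eps>0$, every prime $p$, and every set of $n$ keys smaller than $u\le p$, the expected maximum load of linear hashing is
\[
   O_\eps\big(u^{\eps}(1+n/m)\big).
\]
In particular it is $n^{o(1)}$ when $m=\Omega(n)$ and the keys have $O(\log n)$ bits.
\end{theorem*}

The hypothesis cannot be dropped without proving the Kakeya conjecture for upper Minkowski dimension, because the implication in~\cite[Section 3.5]{Zamir} only uses primes $p\le 2n^2$. The theorem also depends on the size of the universe, so it does not answer Zamir's question for keys of super-polynomial size.

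A natural response to a large load is to use more buckets. With $m=n^{1+\eps}$ buckets, a random function has expected maximum load $O(1/\eps)$. With $m=n^2$ buckets, the birthday threshold, every universal family has constant expected maximum load. Our second result is unconditional, and shows that linear hashing needs essentially all of these $n^2$ buckets.

\begin{theorem*}[Main lower bound, informal]
Fix $1\le\beta<2$. Let $n$ be large, let $n\le m\le n^\beta$, and let $p\ge m\cdot n^{1/\log\log n}$ be prime. There is a set of $n$ keys, all smaller than $n^2$, on which every function $h^{p,m}_{a,b}$ has maximum load at least
\[
   \exp\big((\log n)^{2/\beta-1-o(1)}\big).
\]
\end{theorem*}

For example, with $n^{1.99}$ buckets a random function is unlikely to put three keys together, while linear hashing puts a super-polylogarithmic number of keys together whatever the seed. The content of the theorem is the range $\beta>1$. At $\beta=1$ our precise bound has the same order as an earlier bound of Konyagin, Ruzsa and Schlag~\cite{KRS}, and is weaker than those of~\cite{Zamir,BCKKW}.

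Both theorems hold, with the same proofs, for the multiply-shift family of Dietzfelbinger, Hagerup, Katajainen and Penttonen~\cite{DHKP}.

\subsection{Connection to Dirichlet polynomials}

Montgomery's conjecture~\cite[p.~142]{Montgomery} concerns sums $\sum_{N<k\le 2N}b_kk^{it}$ with $|b_k|\le1$. It predicts that, for fixed $\sigma>1/2$, such a sum exceeds $N^\sigma$ in absolute value for at most $N^{2-2\sigma+o(1)}$ integers $0\le t\le N^{O(1)}$. It implies the density hypothesis for the Riemann zeta function; see Guth's survey~\cite{Guth}. The same bound is expected when the sum is twisted by Dirichlet characters~\cite[Section 3]{CGL}. We use the untwisted form when $p\ge un$ and the twisted form otherwise.

Bourgain~\cite{Bourgain91,Bourgain93} discovered that a short block of such a sum is nearly a geometric series, and is therefore large along an arithmetic progression. He used this to derive the Kakeya conjecture from Montgomery's; see also~\cite{Wolff}. Our reduction is built on his idea. In the hashing problem, however, the keys may occupy a polynomially small fraction of each progression, and no power of that fraction can be lost. We observe that the conjecture is exactly strong enough at this endpoint. We also show that characters modulo $p^2$ encode hashing modulo $p$ without any approximation, through the simplest case of Postnikov's formula~\cite{Postnikov}.

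The reductions themselves are unconditional, and they have two further consequences. First, a question of Koml\'os and Ruzsa~\cite[Problem 17(4)]{Montgomery} asks how evenly the best dilate of $n$ given integers is spread modulo one. Konyagin, Ruzsa and Schlag~\cite{KRS} found a dilate with at most $n^{1/3+o(1)}$ points in every arc of length $1/n$. We conditionally improve this to $n^{o(1)}$, with no restriction on the size of the integers. Second, hashing lower bounds become lower bounds for the loss in Montgomery's conjecture.

\subsection{Density-Kakeya sets and complete progressions}

Following~\cite{Zamir}, call a set \emph{$(L,K)$-rich in the difference $d$} if it contains $K$ terms of some $L$-term arithmetic progression with difference $d$. Sets that are rich in many differences are \emph{density-Kakeya sets}, and Zamir showed that they are exactly the bad inputs for linear hashing. The lower bounds in~\cite{Zamir,BCKKW} start from a set of Green and Ruzsa~\cite{GR} that contains complete progressions. Zamir asked whether the density variant can be substantially separated from the complete one in the arithmetic setting.

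We construct subsets of $\F_p$ of size $p^{1/2+\eps}$ that are $(L,K)$-rich in every nonzero difference, where $L=p^{o(1)}$ and $K$ is super-polylogarithmic. The exponent $1/2$ is optimal even for $K=2$. By a theorem of Katz and Tao~\cite{KT}, complete progressions of length seven already require size $\Omega(p^{4/7})$. This is a polynomial separation, in the range relevant to large tables. At $m=\Theta(n)$ and polynomial~$p$, on the other hand, our upper bound says that the density relaxation should not produce polynomial richness.

The construction starts from a planar grid with many small projections. This is a familiar source of examples, including the sharpness of the Szemer\'edi--Trotter theorem and Wolff's Furstenberg sets~\cite{Wolff}. Repeating an example across digits is also standard in this subject~\cite{KT,GR}. Tao~\cite{Tao} studied when a bounded set of slopes gives an exponent close to the trivial one. Our new ingredient is the choice of slopes from a tight cluster of divisors, which fits a super-polylogarithmic number of them into one short progression.

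\paragraph{Organization.}
Section~\ref{sec:overview} sketches both arguments. Section~\ref{sec:reduction} proves the reductions to Dirichlet polynomials, and Section~\ref{sec:upper} derives the upper bound and its consequences. Section~\ref{sec:lower} proves the lower bound and the separation, using only Section~\ref{sec:model} from the earlier material. Section~\ref{sec:discussion} lists open problems.

\section{Overview}
\label{sec:overview}

For both hash families, a seed determines a real number $\alpha$. Up to a factor of two, the maximum load is the largest number of points $\alpha x\bmod 1$ in one arc of length $1/m$.

\paragraph{The upper bound.}
Write $e(z)=e^{2\pi iz}$. The arc centered at $\xi$ is detected by the sum $\sum_{h=1}^m e(h(\alpha x-\xi))$, which has size about $m$ for every key in the arc. The difficulty is that the heaviest center $\xi$ depends arbitrarily on the seed.

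A Dirichlet polynomial can absorb this dependence in its coefficients. Every character $\chi$ modulo $p^2$ has a parameter $x\in\F_p$ such that
\[
   \chi(r+ph)=\chi(r)\,e(hxr^{-1}/p)\qquad\text{whenever }p\nmid r.
\]
We regard $x$ as a key and $r^{-1}$ as a seed. Each seed then owns a separate block of $m$ integers $r+ph$, and we tune the coefficients on that block to its heaviest arc. The resulting polynomial has length $N=pm$. If $n=m$ and the expected load is $K$, its squared values sum to $\Omega(KN^2)$ over the roughly $N$ characters that belong to the keys. Montgomery's conjecture allows only $N^{2+o(1)}$.

This gives $K\le p^{o(1)}$. When $p$ is much larger than the keys, we use $k^{it}$ in place of $\chi(k)$, and the dependence on $p$ disappears.

\paragraph{The lower bound.}
Write a number $d<g^2$ in base $g$, as $d=z+gz'$. If $v=g+i$, then
\[
   -z'+\frac dv=\frac{z-iz'}{v}.
\]
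For $0\le i\le g^\theta$, the right side takes only $O(g^{1+\theta})$ values as $d$ runs over its $g^2$ values. The shift $-z'$ does not depend on $v$. So a small set contains a translate of $d\cdot\{1/v:v\in\V\}$ for every $d$, provided that $\V\subseteq[g,g+g^\theta]$. Doing this on many pairs of digits at once handles all $d\le D$ with about $D^{(1+\theta)/2}$ points.

To obtain integers we multiply by a common multiple $L$ of $\V$. The pattern then lies in a progression of length $L$, so we want $L=n^{o(1)}$. We therefore take $\V$ to consist of products of primes of size about $\log n$. By the pigeonhole principle, $\exp((\log n)^{\theta-o(1)})$ such products fit in one window $[g,g+g^\theta]$. Finally, for any seed, Dirichlet's approximation theorem gives a difference $d\le mL$ whose whole pattern falls in one arc.

\section{From Linear Hashing to Dirichlet Polynomials}
\label{sec:reduction}

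\subsection{The hashing model}
\label{sec:model}

We write $[u]=\{0,\ldots,u-1\}$, and $\|z\|$ for the distance from $z$ to the nearest integer. Logarithms are natural. The maximum load of a function $h$ on a key set $X$ is $\ML(h,X)$. For powers of two $m<q$, the multiply-shift family is
\[
   \ms^{q,m}_a(x)=\left\lfloor \frac{m\,(ax\bmod q)}{q}\right\rfloor ,
\]
with $a$ a uniform odd residue modulo $q$. We call $p$, respectively $q$, the \emph{modulus} of the family. In both cases it is a prime power.

For a finite set $X\subseteq\Z$ and a real $\alpha$, define the \emph{arc load}
\[
   \Lambda_m(\alpha,X):=\max_{\xi\in\R}\;
   \Big|\Big\{x\in X:\ \alpha x\in\big[\xi-\tfrac1{2m},\,\xi+\tfrac1{2m}\big)+\Z\Big\}\Big| .
\]
It has period one in $\alpha$ and is non-increasing in $m$. It is subadditive in $X$, and is unchanged when $X$ is translated. The following comparison is known~\cite{Knudsen,Zamir}; we include the short proof.

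\begin{lemma}[Buckets and arcs]
\label{lem:arcs}
For $h=h^{p,m}_{a,b}$, let $\alpha=(am^{-1}\bmod p)/p$. For $h=\ms^{q,m}_a$, let $\alpha=a/q$. In both cases, every key set $X$ satisfies
\[
   \tfrac12\Lambda_m(\alpha,X)\le\ML(h,X)\le\Lambda_m(\alpha,X).
\]
\end{lemma}

\begin{proof}
For multiply-shift, the buckets correspond to the arcs $[r/m,(r+1)/m)$, and any half-open arc of length $1/m$ meets at most two of them.

For linear hashing, put $a'=am^{-1}\bmod p$. A key in bucket $r$ satisfies $ax+b\equiv r+mj\pmod p$ for some $0\le j<p/m$. Hence $a'x\equiv(r-b)m^{-1}+j$, and all such keys lie in one arc. Conversely, the keys in one arc satisfy $a'x\equiv z+j\pmod p$ for a fixed $z$ and some $0\le j<p/m$. With $A=(mz+b)\bmod p$, we get $ax+b\equiv A+mj$ and $0\le A+mj<2p$. These keys therefore lie in the buckets $A\bmod m$ and $(A-p)\bmod m$.
\end{proof}

We detect arcs with the kernel $F(z)=\sum_{h=1}^m e(hz)$. Since $|F(z)|=|\sin(\pi mz)/\sin(\pi z)|$ for $z\notin\Z$,
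\begin{equation}
\label{eq:kernel}
   |F(z)|\ge \frac{2m}{\pi}\qquad\text{whenever }\|z\|\le\frac1{2m}.
\end{equation}

\subsection{Montgomery's conjecture}

Let $N,Q\ge1$ and $T\ge0$ be integers. Let $\Omega(Q,T)$ be the set of pairs $(\chi,t)$ in which $\chi$ is a primitive Dirichlet character modulo $Q$ and $t\in\{0,1,\ldots,T\}$. A \emph{bounded Dirichlet polynomial of length $N$} is a function
\[
   P(\chi,t)=\sum_{N<k\le2N}b_k\,\chi(k)\,k^{it},\qquad |b_k|\le1 .
\]

\begin{conjecture}[Montgomery's large values conjecture]
\label{conj:M}
For all $\sigma>1/2$, $\eps>0$ and $A\ge1$ there is a constant $C$ with the following property. If $Q(T+1)\le N^A$ and $P$ is a bounded Dirichlet polynomial of length $N$, then $|P|>N^\sigma$ on at most $CN^{2-2\sigma+\eps}$ elements of $\Omega(Q,T)$.
\end{conjecture}

We need only $A=2$, and only two special cases. The \emph{classical form} is the case $Q=1$, as stated in~\cite[Section 3.4]{Guth}. The \emph{character form} is the case $T=0$. To keep the reductions unconditional, we phrase them in terms of the following quantity.

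\begin{definition}
Let $\M(N,Q,T)$ be the least number $\M$ such that
\[
   \sum_{(\chi,t)\in W}|P(\chi,t)|^2\le \M\cdot N\,(N+|W|)
\]
for every bounded Dirichlet polynomial $P$ of length $N$ and every $W\subseteq\Omega(Q,T)$.
\end{definition}

\begin{lemma}
\label{lem:meansquare}
Either form of Conjecture~\ref{conj:M} implies, for the parameters it covers, that $\M(N,Q,T)=O_\eps(N^\eps)$ for every $\eps>0$ whenever $Q(T+1)\le N^2$.
\end{lemma}

\begin{proof}
The elements of $W$ with $|P|\le N^{1/2+\eps}$ contribute at most $N^{1+2\eps}|W|$. Since $|P|\le N$, every other element satisfies $N^\sigma<|P|\le N^{\sigma+\eps}$ for one of the finitely many values $\sigma=\frac12+j\eps<1$ with $j\ge1$. Each such range contributes $O_\eps(N^{2-2\sigma+\eps}N^{2\sigma+2\eps})=O_\eps(N^{2+3\eps})$. Now replace $\eps$ by $\eps/3$.
\end{proof}

\subsection{Reduction through characters}

\begin{theorem}[Arc load and character sums]
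\label{thm:characters}
Let $q$ be a prime power, let $m\ge1$, and let $X\subseteq[q]$ have size $n$. Then
\[
   \E_{a\in\Z_q^*}\big[\Lambda_m(a/q,X)\big]\le 24\Big(1+\frac nm\Big)\,\M(qm,\,q^2,\,0).
\]
\end{theorem}

\begin{proof}
Let $\ell$ be the prime dividing $q$, and put $N=qm$ and $\M=\M(N,q^2,0)$. Assume first that no element of $X$ is divisible by $\ell$.

We begin by assigning characters to keys. The map $z\mapsto1+qz$ embeds the additive group $\Z_q$ in $\Z_{q^2}^*$ as a subgroup of index $\varphi(q)$. Hence every character $\chi$ modulo $q^2$ has a unique $x_\chi\in[q]$ such that
\[
   \chi(1+qz)=e(x_\chi z/q)\qquad\text{for all }z,
\]
and each value of $x_\chi$ arises from exactly $\varphi(q)$ characters. Let $W=\{\chi:x_\chi\in X\}$, so that $|W|=n\varphi(q)$. Every $\chi\in W$ is primitive, because $\chi(1+q^2/\ell)=e(x_\chi/\ell)\ne1$.

Next we assign coefficients to seeds. For $a\in\Z_q^*$, let $\xi_a$ be the center of an arc attaining $\Lambda_m(a/q,X)$. Each integer in $(N,2N]$ is uniquely of the form $r+qh$ with $N-q<r\le N$ and $1\le h\le m$. If $\ell\mid r$, set $b_{r+qh}=0$. Otherwise let $a(r)=r^{-1}\bmod q$ and set
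\[
   b_{r+qh}=\omega_r\,e(-h\xi_{a(r)}),
\]
where the $\omega_r$ are independent uniform signs. As $r$ varies, $a(r)$ takes each value in $\Z_q^*$ once. Since $r+qh\equiv r\,(1+qh\,a(r))\pmod{q^2}$, we have
\[
   P(\chi,0)=\sum_{r:\ \ell\nmid r}\omega_r\,\chi(r)\,F\Big(\frac{a(r)x_\chi}{q}-\xi_{a(r)}\Big).
\]
Averaging $|P|^2$ over the signs removes the cross terms. By~\eqref{eq:kernel} and $4/\pi^2>1/3$,
\[
   \E_\omega\sum_{\chi\in W}|P(\chi,0)|^2
   =\varphi(q)\sum_{a\in\Z_q^*}\sum_{x\in X}\Big|F\Big(\frac{ax}q-\xi_a\Big)\Big|^2
   \ge\frac{\varphi(q)^2m^2}{3}\,\E_{a}\big[\Lambda_m(a/q,X)\big].
\]
For every choice of signs, the sum on the left is at most $\M\cdot qm\,(qm+nq)$. As $q\le2\varphi(q)$, we obtain
\[
   \E_a\big[\Lambda_m(a/q,X)\big]\le12\,(1+n/m)\,\M .
\]

For a general $X$, let $X_0$ be the set of its multiples of $\ell$. Apply the last bound to $X\setminus X_0$ and to $X_0+1$, and add the results.
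\end{proof}

\subsection{Reduction for large moduli}

The polynomial above grows with the modulus. The next one depends only on the size of the keys and the number of buckets.

\begin{theorem}[Arc load and untwisted polynomials]
\label{thm:real}
Let $X\subseteq[u]$ have size $n$, let $m\ge1$, and put $N=1000um^2$ and $T=13Nu$. For every prime power $q\ge um$,
\[
   \E_{a\in\Z_q^*}\big[\Lambda_m(a/q,X)\big]=O\Big(\Big(1+\frac nm\Big)\,\M(N,1,T)\Big),
\]
with an absolute implied constant.
\end{theorem}

\begin{proof}
Put $R=1000um$, so that $N=Rm$. For $0\le j\le R$, let
\[
   r_j=N+jm,\qquad \alpha_j=\frac{2N}{r_j}=\frac{2R}{R+j}.
\]
The intervals $I_j=(\alpha_{j+1},\alpha_j]$, for $j\in[R]$, partition $(1,2]$, and each has length at most $2/R$. Let $K_j$ be the maximum of $\Lambda_m(\alpha,X)$ over $\alpha\in I_j$. Choose $\alpha_j^*\in I_j$ and an arc with center $\xi_j$ that attain it, and let $Y_j$ be the set of $K_j$ keys in that arc.

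With independent uniform signs $\omega_j$, define
\[
   P(t)=\sum_{j\in[R]}\omega_jP_j(t),\qquad
   P_j(t)=\sum_{h=1}^m e(-h\xi_j)\,(r_j+h)^{it}.
\]
This is a bounded Dirichlet polynomial of length $N$. For $x\in X$, let $W_x$ be the set of the $um$ integers in $[4\pi Nx,\,4\pi Nx+um)$. These sets are disjoint subsets of $[0,T]$. Let $W$ be their union.

Fix $j$, a key $x\in Y_j$, and $t\in W_x$. For $1\le h\le m$ we have
\begin{align*}
   \Big|t\log\Big(1+\frac h{r_j}\Big)-\frac{th}{r_j}\Big|&\le\frac{Tm^2}{2N^2}=\frac{13}{2000},\\
   \Big|\frac{th}{r_j}-2\pi h\alpha_jx\Big|&=\frac{(t-4\pi Nx)h}{r_j}\le\frac{um^2}{N}=\frac1{1000},\\
   \big|2\pi h\alpha_jx-2\pi h\alpha_j^*x\big|&\le\frac{4\pi um}{R}=\frac{4\pi}{1000}.
\end{align*}
The three errors add up to less than $1/40$. Thus $(r_j+h)^{it}$ is within $1/40$ of $r_j^{it}\,e(h\alpha_j^*x)$, and~\eqref{eq:kernel} gives
\[
   |P_j(t)|\ge|F(\alpha_j^*x-\xi_j)|-\frac m{40}\ge\Big(\frac2\pi-\frac1{40}\Big)m>\frac m{\sqrt3}.
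\]
Writing $\M=\M(N,1,T)$ and averaging over the signs, we get
\[
   um\cdot\frac{m^2}{3}\sum_{j\in[R]}K_j
   \le\sum_{t\in W}\sum_{j\in[R]}|P_j(t)|^2
   =\E_\omega\sum_{t\in W}|P(t)|^2
   \le\M\cdot Rm\,(Rm+num).
\]
This rearranges to $\frac1R\sum_jK_j\le3\,(1000+n/m)\,\M$.

Finally, $I_j$ contains at most $2q/R+1\le1002q/R$ of the points $1+a/q$, since $q\ge um$. Using $q\le2\varphi(q)$, we conclude that $\E_a[\Lambda_m(a/q,X)]\le\frac{2004}{R}\sum_jK_j$.
\end{proof}

\section{Upper Bound for Linear and Multiply-Shift Hashing}
\label{sec:upper}

\subsection{Hashing upper bound}

\begin{theorem}[Conditional upper bound]
\label{thm:upper}
Assume Conjecture~\ref{conj:M}. For every $\eps>0$ there is a constant $C_\eps$ such that the following holds. Let $h$ be drawn from the linear or the multiply-shift family with modulus $q$ and $m$ buckets. Then for every $u\le q$ and every $X\subseteq[u]$ of size $n$,
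\[
   \E_h\big[\ML(h,X)\big]\le C_\eps\,u^\eps\Big(1+\frac nm\Big).
\]
The classical form of the conjecture suffices if $q\ge un$, and the character form suffices if $q<un$.
\end{theorem}

\begin{proof}
Let $m_0=\min\{m,n\}$, so that $m_0\le n\le u$. In linear hashing, the multiplier $a=0$ contributes at most $n/q\le1$ to the expectation, and $a\mapsto am^{-1}$ permutes the other multipliers. For both families, Lemma~\ref{lem:arcs} and monotonicity in $m$ therefore give
\[
   \E_h\big[\ML(h,X)\big]\le1+\E_{a\in\Z_q^*}\big[\Lambda_{m_0}(a/q,X)\big].
\]
If $q\ge un$, apply Theorem~\ref{thm:real} with $m_0$ in place of $m$. Its parameters satisfy $N\le1000u^3$ and $T+1\le N^2$. If $q<un$, apply Theorem~\ref{thm:characters} in the same way. Its parameters satisfy $N=qm_0\le u^3$ and $q^2\le N^2$. In either case, Lemma~\ref{lem:meansquare} with $\eps/3$ bounds the relevant value of $\M$ by $O_\eps(u^\eps)$. Since $1+n/m_0\le2(1+n/m)$, the theorem follows.
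\end{proof}

Longer keys can be handled by the usual extra round of hashing. For any prime $p>n^3$, first hash linearly into $n^3$ buckets. Then hash the result into $n$ buckets, with an independent linear function whose modulus is at least $n^4$. The first round fails to be injective with probability at most $1/n$, which adds at most one to the expectation. So the classical form of the conjecture gives this composition expected maximum load $n^{o(1)}$ in every universe.

\subsection{Dilates of arbitrary integer sets}

If we only ask for one good real multiplier, no bound on the keys is needed. The reason is that the dilates of any integer set can imitate all dilates of some set in a small prime field.

\begin{lemma}[A small model]
\label{lem:model}
Let $n$ be sufficiently large and let $X\subseteq\Z$ have size $n$. There are a prime $p\le2n^4$ and an injection $f:X\to[p]$ with the following property. For every integer $a$ there is a real $\alpha$ such that
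\[
   \|\alpha x-af(x)/p\|\le1/n\qquad\text{for all }x\in X.
\]
\end{lemma}

\begin{proof}
Put $k=n^6$. Call $v\in\Z^X$ a \emph{short relation} if $\sum_x|v_x|\le k$ and $\sum_xv_xx=0$. Let $U\subseteq\mathbb Q^X$ be the space orthogonal to all short relations. Apply Cramer's rule to a maximal independent set of short relations. It gives an integer basis of $U$ whose nonzero entries are, up to sign, minors of that system, and hence have absolute value at most $k^n$.

The vector $(x)_{x\in X}$ lies in $U$, so no two coordinates agree identically on $U$. Combine the basis vectors with independent uniform coefficients from $\{1,\ldots,n^2\}$. Two given coordinates then agree with probability at most $n^{-2}$. Hence some $y\in U\cap\Z^X$ has distinct coordinates, each of absolute value at most $n^3k^n$. The product of their pairwise distances is $\exp(O(n^3\log n))$, while the primes in $(n^4,2n^4]$ have product $\exp((1+o(1))n^4)$. One of these primes $p$ thus divides none of the distances. Set $f(x)=y_x\bmod p$.

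For $\zeta\in\R^X$, define
\[
   G_\zeta(\alpha)=\frac1n\sum_{x\in X}\cos^2\big(\pi(\alpha x-\zeta_x)\big).
\]
Expanding with $\cos^2(\pi z)=(2+e(z)+e(-z))/4$, we find
\[
   \int_0^1G_\zeta(\alpha)^k\,d\alpha=\sum_{v\text{ a short relation}}w_v\,e(-v\cdot\zeta),
\]
where the weights $w_v$ do not depend on $\zeta$. Take $\zeta=ay/p$. Then $v\cdot\zeta=0$ for every short relation, so the integral is the same as for $\zeta=0$.

The set of $\alpha\in\R/\Z$ with $\|\alpha x\|\le n^{-2}$ for all $x\in X$ has measure at least $n^{-2n}$. To see this, split $(\R/\Z)^X$ into $n^{2n}$ boxes of side $n^{-2}$, take the box with the largest preimage under $\alpha\mapsto(\alpha x)_x$, and subtract from that preimage one of its points. On this set, $G_0\ge1-\pi^2n^{-4}$. Therefore
\[
   \max_\alpha G_\zeta(\alpha)\ge\Big(\int_0^1G_0(\alpha)^k\,d\alpha\Big)^{1/k}
   \ge(1-\pi^2n^{-4})\,n^{-2n/k}\ge1-11n^{-4}.
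\]
At a maximizing $\alpha$, every $x\in X$ satisfies $4\|\alpha x-\zeta_x\|^2\le\sin^2(\pi(\alpha x-\zeta_x))\le11n^{-3}$. As $\zeta_x\equiv af(x)/p\pmod1$, this proves the lemma.
\end{proof}

\begin{theorem}[The Koml\'os--Ruzsa problem]
Assume the character form of Conjecture~\ref{conj:M}, and let $\eps>0$. Every set $X$ of $n$ integers has a real multiplier $\alpha$ with $\Lambda_n(\alpha,X)=O_\eps(n^\eps)$.
\end{theorem}

\begin{proof}
We may assume that $n$ is large. Take $p$ and $f$ from Lemma~\ref{lem:model}. By Theorem~\ref{thm:characters} and Lemma~\ref{lem:meansquare}, some $a$ satisfies $\Lambda_n(a/p,f(X))=O_\eps(n^\eps)$. Let $\alpha$ be the multiplier that Lemma~\ref{lem:model} gives for this $a$. An arc of length $1/n$, widened by $1/n$ on each side, is a union of three such arcs. Hence $\Lambda_n(\alpha,X)\le3\Lambda_n(a/p,f(X))$.
\end{proof}

\subsection{An implication for Dirichlet polynomials}

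Read in the opposite direction, the reduction shows that the factor $N^\eps$ in Lemma~\ref{lem:meansquare} cannot be made much smaller than the maximal order of the divisor function.

\begin{corollary}
\label{cor:loss}
Unconditionally, there are infinitely many $N$, and $T=N^{4/3+o(1)}$, for which
\[
   \M(N,1,T)\ge N^{\Omega(1/\log\log N)} .
\]
\end{corollary}

\begin{proof}
By~\cite[Section 2]{BCKKW}, for every large $n$ there is a set $X\subseteq[u]$ of size $n$, with $u=n^{1+o(1)}$, such that $\Lambda_n(\alpha,X)\ge n^{\Omega(1/\log\log n)}$ for every real $\alpha$. Apply Theorem~\ref{thm:real} with $m=n$ and any prime $q\ge un$. Here $N=n^{3+o(1)}$ and $T=n^{4+o(1)}$.
\end{proof}

\section{Lower Bound up to the Birthday Threshold}
\label{sec:lower}

Everything in this section is unconditional. We first find many divisors of one number in a short window, then turn them into a density-Kakeya set, and finally apply that set to hashing.

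\subsection{Clustered divisors}

\begin{lemma}
\label{lem:divisors}
Let $y$ be sufficiently large, let $0<\gamma\le1$, and suppose that
\[
   s:=\left\lfloor\frac{y^\gamma}{12\log y}\right\rfloor\ge1 .
\]
Then there are a positive integer $L\le4^y$ and a set $\V$ of at least $2^s$ divisors of $L$ such that $g=\min\V$ satisfies $g\ge e^s$ and $\V\subseteq[g,g+g^\gamma]$.
\end{lemma}

\begin{proof}
Let $L$ be the product of the primes in $(y/2,y]$, and let $\nu$ be their number. Standard prime estimates give $L\le4^y$ and $\nu\ge y/(3\log y)$. In particular $s\le\nu$. The number of products of $s$ distinct such primes is
\[
   \binom\nu s\ge\Big(\frac\nu s\Big)^s\ge\big(4y^{1-\gamma}\big)^s .
\]
All of them divide $L$ and lie in $((y/2)^s,y^s]$.

Put $H=(y/2)^{s\gamma}$. Every product exceeds $H$, and so lies in an interval $(jH,(j+1)H]$ with $1\le j<y^s/H$. There are at most $y^s/H\le(2y^{1-\gamma})^s$ such intervals. One of them contains at least $2^s$ of the products, and we let $\V$ consist of these. Then $g>(y/2)^s\ge e^s$, and hence $H\le g^\gamma$.
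\end{proof}

\subsection{A small density-Kakeya set}

\begin{lemma}[Digit construction]
\label{lem:digits}
Let $g\ge2$ and $k\ge1$ be integers, and let $0<\gamma\le1$. Let $\V\subseteq[g,g+g^\gamma]$ be a set of divisors of a positive integer $L$, and put
\[
   J=\{L/v:v\in\V\}\subseteq[L].
\]
There is a set $S$ of at most $|\V|\,(2g^{1+\gamma})^k$ integers, each of absolute value at most $Lg^{2k}$, that contains a translate of $dJ$ for every $d\in[g^{2k}]$.
\end{lemma}

\begin{proof}
Let $Z$ be the set of numbers $\sum_{j=0}^{k-1}z_jg^{2j}$ with all $z_j\in[g]$. Separating the even and odd digits in base $g$ writes every $d\in[g^{2k}]$ as $d=z+gz'$ with $z,z'\in Z$. Define
\[
   S=\Big\{\frac Lv\big(z-(v-g)z'\big):\ v\in\V,\ z,z'\in Z\Big\}.
\]
If $d=z+gz'$ and $v\in\V$, then
\[
   -Lz'+d\cdot\frac Lv=\frac Lv\,(d-vz')=\frac Lv\big(z-(v-g)z'\big)\in S .
\]
Thus $-Lz'+dJ\subseteq S$.

To bound the size, fix $v$ and write $i=v-g$. Then $z-iz'=\sum_j(z_j-iz_j')g^{2j}$. Each coefficient is an integer in $[-i(g-1),g-1]$, so it takes at most $(i+1)g\le2g^{1+\gamma}$ values. Each $v$ therefore contributes at most $(2g^{1+\gamma})^k$ elements. Finally, $i\le g$ implies that $z$ and $iz'$ both lie in $[g^{2k}]$, which bounds the absolute values.
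\end{proof}

\begin{theorem}[Density-Kakeya sets near the square-root bound]
\label{thm:kakeya}
There is an absolute constant $c>0$ such that the following holds. Fix $0<\theta\le1$, let $D$ be a sufficiently large integer, and put $\lambda=1/\log\log D$. There are an integer $L\le D^{\lambda/20}$, a set $J\subseteq[L]$, and a set of integers $S\subseteq[-L^3D,L^3D]$ such that
\[
   |J|\ge\exp\left(\frac{c\,(\log D)^\theta}{(\log\log D)^{1+\theta}}\right),
   \qquad
   |S|\le D^{(1+\theta)/2-\lambda},
\]
and $S$ contains a translate of $dJ$ for every integer $1\le d\le D$.
\end{theorem}

\begin{proof}
Set $y=\lambda\log D/30$ and $\gamma=\theta-4\lambda$. For large $D$ we have $0<\gamma\le1$. Since $\log y\le\log\log D$, we also have $y^\gamma\ge e^{-4}y^\theta$. Hence the parameter $s$ of Lemma~\ref{lem:divisors} satisfies
\[
   s=\Omega\left(\frac{(\log D)^\theta}{(\log\log D)^{1+\theta}}\right)
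\]
with an absolute constant. In particular $s\ge1$ and $1/s=o(\lambda)$. Take $L$, $\V$ and $g$ from that lemma. Then $L\le4^y\le D^{\lambda/20}$, and both $g$ and $|\V|$ are at most $L$.

Let $k$ be the least integer with $g^{2k}>D$, and take $J$ and $S$ from Lemma~\ref{lem:digits}. Then $|J|\ge2^s$, and $S$ contains all the required translates. Minimality of $k$ gives $g^{2k}\le L^2D$, which yields the stated range of $S$. Since $g\ge e^s$, it also gives $k\le1+(\log D)/s$, and so $2^k\le2D^{1/s}$. Consequently
\[
   |S|\le L\cdot2D^{1/s}\cdot(L^2D)^{(1+\gamma)/2}
   \le2L^3D^{(1+\theta)/2-2\lambda+1/s}
   \le D^{(1+\theta)/2-\lambda}
\]
for large $D$.
\end{proof}

\subsection{Hashing lower bound}

\begin{theorem}[Lower bound for large tables]
\label{thm:lower}
There is an absolute constant $c>0$ such that the following holds. Fix $1\le\beta<2$ and put $\theta=2/\beta-1$. Let $n$ be sufficiently large and let $n\le m\le n^\beta$. Consider the linear or the multiply-shift family with $m$ buckets and any modulus $q\ge m\cdot n^{1/\log\log n}$. There is a set $X\subseteq[\min\{q,n^2\}]$ of size $n$ such that every function $h$ in the family satisfies
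\[
   \ML(h,X)\ge\exp\left(\frac{c\,(\log n)^\theta}{(\log\log n)^{1+\theta}}\right).
\]
\end{theorem}

\begin{proof}
Put $\mu=1/\log\log n$ and $D=\lfloor n^{\beta+\mu/4}\rfloor$. Take $\lambda,L,J,S$ from Theorem~\ref{thm:kakeya}. Since $n\le D\le n^3$, we have $\mu/2\le\lambda\le\mu$ and $L\le n^{3\mu/20}$. Using $(1+\theta)/2=1/\beta$, we obtain
\[
   |S|\le n^{1+\mu/4-\lambda}\le n,\qquad mL\le D,\qquad mL^2<q .
\]
Also $L^3D=n^{\beta+o(1)}$, so after a translation we may assume that $S\subseteq[n^2]$. Reduce $S$ modulo $q$, and add elements of $[n]$ until the resulting set $X$ has size $n$.

Fix $h$, and let $\alpha\in\frac1q\Z$ be the number that Lemma~\ref{lem:arcs} associates with it. As in~\cite{BCKKW}, we select a difference by Dirichlet's approximation theorem: there is an integer $1\le d\le mL$ with $\|\alpha d\|\le1/(mL)$. Since $d\le D$, the set $S$ contains a translate $x_0+dJ$.

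The points $\alpha(x_0+dj)$, for $j\in J$, lie modulo one in a closed arc of length at most $(L-1)/(mL)<1/m$. Reducing the keys modulo $q$ does not move these points modulo one. It also keeps the keys distinct, because $0<d|j-j'|<mL^2<q$ for distinct $j,j'\in J$. Hence $\Lambda_m(\alpha,X)\ge|J|$, and Lemma~\ref{lem:arcs} gives $\ML(h,X)\ge|J|/2$. The bound on $|J|$ completes the proof, after decreasing $c$.
\end{proof}

\subsection{Comparison with complete progressions}

We use the following theorem of Katz and Tao~\cite[Theorem 1.1]{KT}. Let $G$ be a finite set of pairs $(x,y)$ in an abelian group. If each of $x$, $y$, $x+y$ and $x+2y$ takes at most $n$ values on $G$, then $x-y$ takes at most $n^{7/4}$ values.

\begin{corollary}[Polynomial separation]
\label{cor:separation}
Fix $0<\eps\le1/2$, and let $p$ be a sufficiently large prime.
\begin{enumerate}
\item[(i)] Some $X\subseteq\F_p$ with $|X|\le p^{1/2+\eps}$ is $(L,K)$-rich in every nonzero difference, where $L=p^{o(1)}$ and $K\ge\exp\big((\log p)^{2\eps-o(1)}\big)$.
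\item[(ii)] Every $X\subseteq\F_p$ contains complete seven-term progressions for at most $|X|^{7/4}$ differences.
\end{enumerate}
In particular, for $\eps<1/14$, a set of the size in (i) has such progressions for only a polynomially small fraction of the differences.
\end{corollary}

\begin{proof}
For (i), apply Theorem~\ref{thm:kakeya} with $D=p$ and $\theta=2\eps$, and reduce $S$ modulo $p$. Since $L<p$, each translate of $dJ$ with $1\le d<p$ still has $|J|$ distinct elements.

For (ii), choose one progression $x_d+d[7]\subseteq X$ for each difference $d$ that has one. Let $G$ consist of the pairs $(x,y)=(x_d,x_d+6d)$. Then $x+y=2(x_d+3d)$ and $x+2y=3(x_d+4d)$, so all four expressions take at most $|X|$ values. The value $x-y=-6d$ determines $d$.
\end{proof}

Part (ii) also shows that complete progressions cannot explain Theorem~\ref{thm:lower}. In linear hashing, two keys with difference $d\ne0$ can share a bucket only if $\|\alpha d\|<1/m$, and this has probability at most $3/m$. So for any $n$ keys, the probability that some bucket contains a seven-term progression is at most $3n^{7/4}/m$. When $m=n^\beta$ with $\beta>7/4$, our heavy buckets almost never contain one.

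\section{Discussion and Open Problems}
\label{sec:discussion}

Under Montgomery's conjecture, the two main theorems determine the qualitative behavior of linear hashing on polynomial-size keys. For every table size from $n$ to $n^{2-\eps}$, and all moduli covered by Theorem~\ref{thm:lower}, the worst-case expected maximum load is larger than every power of $\log n$ and smaller than every power of $n$. Our construction cannot itself reach a power of $n$, since the size of its pattern is at most the number of divisors of $L$.

\begin{openproblem}
For $m=\Theta(n)$, is the worst-case expected maximum load $n^{\Theta(1/\log\log n)}$?
\end{openproblem}

For polynomial-size keys, our reductions would give a positive answer if $\M(N,Q,T)\le N^{O(1/\log\log N)}$ whenever $Q(T+1)\le N^2$. By Corollary~\ref{cor:loss}, no stronger bound on $\M$ is possible.

Theorem~\ref{thm:upper} leaves one route to a polynomial lower bound that would not refute Montgomery's conjecture, namely keys of super-polynomial size. Lemma~\ref{lem:model} closes this route for the best real multiplier. We have not been able to close it for a random seed.

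\begin{openproblem}
If linear hashing has polynomial expected maximum load in some universe, must it have polynomial expected maximum load in a universe of size $n^{O(1)}$?
\end{openproblem}

Finally, the known Kakeya obstacle to upper bounds concerns tables of linear size. For $m\ge n^{7/4+\eps}$, long complete progressions are already under control, so an unconditional result may be within reach there.

\begin{openproblem}
Is there a fixed $\beta<2$ for which one can prove, unconditionally, that linear hashing into $n^\beta$ buckets has expected maximum load $n^{o(1)}$?
\end{openproblem}

\end{document}
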